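# Maximum Freeway Throughput under Safe Ramp Metering at Arbitrary Merging Speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramp Metering (RM) can keep a freeway in free flow by admitting a vehicle only when it has room to merge safely. In the microscopic model of Pooladsanj, Savla and Ioannou, throughput-maximizing policies are known when all vehicles merge at the free flow speed. We remove this assumption. For arbitrary merging speeds, we give a reactive policy that maximizes throughput among all safe policies that are not told the vehicles' destinations, including those that know the demand. A version that is told the destinations maximizes throughput among all safe policies, and we show that this information is indispensable. Both results extend to networks with merge and diverge junctions. We also sharpen the known guarantee for the Renewal policy. On a straight road whose routing is given by split ratios and whose merges need one extra slot, the new guarantee is exact and gives the maximum throughput without destinations in closed form. In general, however, that throughput is not determined by the routing and the merging headways alone.

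## 1. Introduction

A vehicle that enters a freeway below the speed of the mainline needs a larger gap than it will eventually occupy. Some of the empty road is then unusable, and the amount depends on how the upstream on-ramps have arranged their vehicles. Macroscopic RM designs (Papageorgiou and Kotsialos, 2002) work with averaged quantities and do not describe this arrangement.

Pooladsanj et al. (2022) introduced a microscopic model that does. Let $\tau$ be the safe time headway in free flow, and let $\tau_i$ be the mainline headway needed for a merge at on-ramp $i$. Put $k_i=\tau_i/\tau-1$. This integer equals one exactly when on-ramp $i$ merges at the free flow speed. With arrival rates $\lambda_i$ and link loads $\rho_i$, their Theorem 1 states that the Renewal policy keeps the expected queues bounded if

$$
k_i\rho_i-(k_i-1)\lambda_i<1\qquad\text{for all } i. \tag{1}
$$

The guarantee for their fixed-cycle policies requires $k_i\rho_i<1$, and their necessary condition is $\max_i\rho_i\le 1$. These conditions match when every $k_i=1$. Otherwise they can differ by a factor approaching $\max_i k_i$. A later extension to networks (Pooladsanj et al., 2023) maximizes throughput if all merges occur at the free flow speed and there is no merge junction. Slotted rings in which one empty slot suffices for entry are also studied by Georgiadis et al. (1995) and Storm et al. (2022).

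This paper determines the maximum throughput for all merging speeds. We call a policy *blind* if it learns a destination only by watching the vehicle drive. The contributions are the following.

- **Maximum throughput.** One blind policy, which knows neither the arrival rates nor the routing matrix, maximizes throughput among all safe blind policies (Theorem 1). Its throughput is given by a finite linear program (Proposition 1). With declared destinations, the same scheme maximizes throughput among all safe policies.

- **Explicit conditions.** We weaken condition (1) for the Renewal policy (Theorem 2) and prove a new necessary condition (Theorem 3). On a straight road with split ratios and $\tau_i=3\tau$, the two coincide up to the boundary and read
$$
\sum_j\lambda_j\big[1-(1-\tilde R_{ji})^2\big]<1\qquad\text{for all } i,
$$
where $\tilde R_{ji}$ is the fraction of the vehicles of on-ramp $j$ that use link $i$. For any larger common value of $\tau_i$, the analogous formula is correct within a factor of two.

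- **Impossibility results.** With slow merges, blind policies cannot in general match policies that know the destinations. The best blind throughput can depend on the distances between ramps. The best region with known destinations need not be a polytope (Proposition 2).

Several tools come from earlier work. Cycles with quotas are used by Georgiadis et al. (1995). Georgiadis et al. (2015) characterize stability regions by minimal evacuation times and attain them with epoch-based policies. Theorem 1 follows their method, here with an unknown routing matrix and with bounded expected queues as the criterion. The treatment of the unknown matrix is in the spirit of the simulation lemma of Kearns and Singh (2002). Proposition 1 uses state-action frequencies, as in Celik et al. (2010). The explicit results rest on a count of the platoons created by merges and exits, which is specific to the freeway.

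Sections 2 and 3 give the notation and the model. Section 4 states the results, Section 5 compares them numerically with the earlier bounds, and Section 6 concludes. The proofs are in the appendices.

## 2. Notations

| Notation | Description |
|---|---|
| $[m]$, $x^+$, $\lvert q\rvert$ | $\{1,\dots,m\}$, $\max\{x,0\}$, and the $\ell_1$ norm |
| $a_i$, $b_i$ | Free slots needed ahead of and behind a vehicle merging from on-ramp $i$ |
| $k_i$ | $a_i+b_i+1=\tau_i/\tau-1$ |
| $\lambda$, $R$, $Q(t)$ | Arrival rates, routing matrix, and queue sizes |
| $\tilde R_{ji}$ | Probability that a vehicle from on-ramp $j$ uses link $i$ |
| $\tilde R_{lji}$ | Probability that a vehicle from on-ramp $l$ uses link $j$ and afterwards link $i$ |
| $\rho_i$ | The load $\sum_j\lambda_j\tilde R_{ji}$ |
| $\rho_i^{(k)}$ | $\sum_j\lambda_j[1-(1-\tilde R_{ji})^k]$, so that $\rho_i^{(1)}=\rho_i$ |

Vectors are rounded componentwise, and $0^0=1$.

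## 3. Problem Formulation

We use the model of Pooladsanj et al. (2022). A single lane, either a ring or a straight road, has $m$ on-ramps alternating with $m$ off-ramps. Link $i$ runs from on-ramp $i$ to off-ramp $i$. On the straight road, on-ramp 1 is the metered upstream entry and off-ramp $m$ is the end of the road. Time is measured in steps of length $\tau$. Each on-ramp releases at most one vehicle per step, in order of arrival.

### 3.1 Vehicle Following Safety Constraints

A released vehicle accelerates along a fixed profile to the free flow speed $V_f$ and keeps that speed until it exits. A release is safe if no vehicle has to react to it. This means that every vehicle, at speed $v_e$ behind a leader at speed $v_l$, retains the distance

$$
hv_e+S_0+\frac{v_e^2-v_l^2}{2|a_{\min}|}.
$$

Here $h$ is the headway constant, $S_0$ is the standstill gap, and $|a_{\min}|$ is the braking limit.

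The mainline carries *slots*, which move at speed $V_f$ and are one step apart. Let $(i,t)$ be the slot taken by a vehicle released from on-ramp $i$ at time $t$. Thus $(i,t-1)$ is directly ahead of it. A *through vehicle* at on-ramp $i$ is a vehicle from another on-ramp that uses link $i$. Vehicles from the same on-ramp may be released in consecutive steps. In terms of slots, the safety conditions (M3)–(M4) of Pooladsanj et al. (2022) are:

**(S)** On-ramp $i$ may release at time $t$ if and only if no slot $(i,s)$ with $t-a_i\le s\le t+b_i$ carries a through vehicle.

The integers $a_i,b_i\ge0$ depend on the merging speed, and $\tau_i=(a_i+b_i+2)\tau$. On the straight road, on-ramp 1 has no through vehicles and we set $a_1=b_1=0$.

A merging speed below $V_f$ forces $b_i\ge1$. To see this, consider the vehicle a short time $r$ before it reaches $V_f$, when its speed is $V_f-u$. It is at most $ur$ ahead of its slot, while the safety distance of its follower exceeds the free flow value by at least $uV_f/(2|a_{\min}|)$. In particular, $k_i\le2$ implies $a_i=0$.

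For the explicit results we assume that merging areas contain no off-ramp, so that (S) can be checked by observation. With $K=\max_i k_i$, the precise assumption is:

**(G)** At time $t$, the slots $(i,s)$ with $t-K\le s\le t+k_i-1$ have passed off-ramp $i-1$, if there is one, and have not reached off-ramp $i$.

Theorem 1 and Proposition 1 do not use (G).

As in the original model, the initial vehicles reach free flow within a bounded time if nothing is released. We fix an integer $D$ such that every unobstructed trip takes fewer than $D$ steps, and vehicles released at least $D$ steps apart never conflict. Releasing vehicles *serially*, one every $D$ steps, is therefore safe.

### 3.2 Demand Model and Throughput

Arrivals at the on-ramps are independent Bernoulli processes with rates $\lambda_i$. A vehicle at on-ramp $i$ has destination $j$ with probability $R_{ij}$, independently of everything else. The freeway is *under-saturated* if $\limsup_{t\to\infty}\mathbb E|Q(t)|<\infty$. The *throughput* of a policy is the boundary of the set of $\lambda$ for which this holds from every initial condition.

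A policy is *safe* if it satisfies (S) for every list of destinations. We consider two classes of safe policies. In both, a policy may be randomized and may know $\lambda$, $R$ and all future arrival times.

- A policy in class $\mathrm B$ (*blind*) knows of each destination only what the vehicle's trip so far has revealed. All the policies of Pooladsanj et al. (2022) are blind.
- A policy in class $\mathrm I$ (*informed*) may know all destinations, including those of future arrivals.

A blind policy is *reactive* if it uses only real-time measurements and no prior knowledge of the demand.

### 3.3 Plans

Suppose that the road is empty at time 0, that $q_i$ vehicles wait at on-ramp $i$, and that no others arrive. A *plan* for $q$ is a safe rule that releases all these vehicles. Its *duration* $T$ is the last release time plus $D$, with $T=0$ if $q=0$. For $c\in\{\mathrm B,\mathrm I\}$, let

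$$
H_c(q)=\min\{\mathbb E\,T:\ \text{plans for } q\text{ of class }c\}.
$$

The minimum is attained by a deterministic plan with $T\le D|q|$. Indeed, a randomized plan is a mixture of deterministic ones. Nothing is observed while the road is empty, so an initial wait can be removed and any later wait can be cut to $D$ steps. Only finitely many plans remain, and an *optimal plan* will mean a minimizer among these. On observations of probability zero, a plan can always be completed serially.

By Lemma 1 in Appendix A, the limit

$$
\gamma_c(\lambda)=\lim_{n\to\infty}\frac{H_c(\lceil n\lambda\rceil)}{n}
$$

exists and is convex and positively homogeneous in $\lambda$.

## 4. Ramp Metering and Performance Analysis

All the policies below work in cycles. The *quota* $q$ of a cycle is the vector of queue sizes at its start, and exactly these vehicles are released during the cycle. A cycle with $q=0$ lasts one step.

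### 4.1 Clearing Policy

**Definition 1 (Clearing policy).** Wait until the road is empty. Then treat each cycle with quota $q\ne0$ as follows.

*Blind version.*

1. Release $\min\{q_i,\lceil |q|^{1/2}\rceil\}$ vehicles from each on-ramp $i$ serially. Let $\hat R$ be the empirical routing matrix of their exits.
2. Release the rest of the quota by a blind plan that is optimal for the routing matrix $\hat R$.

*Informed version.* Collect the destinations of the vehicles in the quota, and use a safe schedule of minimum duration.

In both versions, the next cycle starts $D$ steps after the last release.

**Theorem 1.** *Let the merging speeds and the routing matrix be arbitrary, and let $c\in\{\mathrm B,\mathrm I\}$.*

*(i) If $\gamma_c(\lambda)<1$, the Clearing policy of class $c$ keeps the freeway under-saturated from every initial condition.*

*(ii) If any safe policy of class $c$ keeps the initially empty freeway under-saturated, then $\gamma_c(\lambda)\le1$.*

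*Proof.* See Appendix B.1.

The set $\{\gamma_c=1\}$ has zero volume. Each version therefore maximizes throughput in its class, in the sense of Pooladsanj et al. (2022). Neither version depends on $\lambda$ or $R$.

**V2I communication requirements.** The blind version needs the queue sizes and the trajectories of the released vehicles, so it is reactive. The informed version needs one message from each queued vehicle, stating its destination.

The function $\gamma_{\mathrm B}$ has a finite description. Define the *state* of the road as the record of the releases in the last $D-1$ steps, together with the observed parts of those trips. In state $x$, let $\mathcal U(x)\subseteq\{0,1\}^m$ be the set of release vectors that are safe whatever the unobserved destinations are. Let $P(x'\mid x,u)$ be the transition probabilities. Under $P$, a vehicle from on-ramp $j$ that reaches off-ramp $i$ exits with probability $R_{ji}/\tilde R_{ji}$, independently of the others. We keep only the finitely many states that can be reached from the empty state with positive probability.

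**Proposition 1.** *The value $\gamma_{\mathrm B}(\lambda)$ is the minimum of $\sum_{x,u}y(x,u)$ over all $y(x,u)\ge0$, $u\in\mathcal U(x)$, such that*

$$
\sum_u y(x',u)=\sum_{x,u}y(x,u)P(x'\mid x,u)\quad\text{for all }x',
\qquad \sum_{x,u}y(x,u)\,u=\lambda. \tag{2}
$$

*In particular, $\{\lambda\ge0:\gamma_{\mathrm B}(\lambda)\le1\}$ is a polytope.*

*Proof.* See Appendix B.2.

### 4.2 Renewal Policy

Optimal plans can be expensive to compute. We next show that a much simpler policy does better than (1) indicates.

**Definition 2 (Renewal policy; Pooladsanj et al., 2022).** The first cycle starts once the initial vehicles are in free flow. An on-ramp with unused quota releases a vehicle whenever (S) allows. A new cycle starts at the step after all quotas are used.

For $j\ne i$, put $\sigma_{ji}=0$ if $a_j>0$. If $a_j=0$, put

$$
\sigma_{ji}=\tilde R_{ji}\Big(\lambda_j\tilde R_{ji}-\sum_{l\ne j}\lambda_l\big(\tilde R_{lj}\tilde R_{ji}-\tilde R_{lji}\big)^+\Big)^+ .
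$$

**Theorem 2.** *On the ring or the straight road, for any routing matrix and any initial condition, the Renewal policy keeps the freeway under-saturated if*

$$
k_i\rho_i-(k_i-1)\Big(\lambda_i+\sum_{j\ne i}\sigma_{ji}\Big)<1\qquad\text{for all } i\in[m]. \tag{3}
$$

*Proof.* See Appendix B.3.

**Remark 1.** Since $\sigma_{ji}\ge0$, condition (1) implies (3). Condition (1) charges on-ramp $i$ with $k_i$ steps for every through vehicle. A through vehicle directly behind another one costs only one step. The term $\sigma_{ji}$ is a lower bound on the rate of such vehicles from on-ramp $j$.

### 4.3 An Outer-Estimate and a Closed Form

The routing on a straight road is *given by split ratios* $p_1,\dots,p_{m-1}\in[0,1]$ if a vehicle on link $j$ continues to link $j+1$ with probability $p_j$, whatever its origin. Then $\tilde R_{ji}=p_j\cdots p_{i-1}$ for $j\le i$.

**Theorem 3.** *Consider a straight road with split ratios.*

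*(i) Let $\kappa_1=1$ and $\kappa_i=\min\{k_2,\dots,k_i\}$ for $i\ge2$. Then $\gamma_{\mathrm B}(\lambda)\ge\max_i\rho_i^{(\kappa_i)}$.*

*(ii) Suppose that $2\ge k_2\ge\dots\ge k_m$, for example that $\tau_i=3\tau$ for all $i\ge2$. Then*

$$
\gamma_{\mathrm B}(\lambda)=\max_i\ \sum_j\lambda_j\big[1-(1-\tilde R_{ji})^{k_i}\big],
$$

*and the Renewal policy maximizes throughput among all safe blind policies.*

*(iii) If $k_2=\dots=k_m=k$, then*

$$
\max_i\rho_i^{(k)}\ \le\ \gamma_{\mathrm B}(\lambda)\ \le\ \Big(2-\frac1k\Big)\max_i\rho_i^{(k)}.
$$

*Proof.* See Appendix B.4.

**Remark 2.** The case $\tau_i=3\tau$ is the slow merge used in the examples and simulations of Pooladsanj et al. (2022). With their parameters, a merging speed as low as about $V_f/3$ still gives this value.

### 4.4 The Role of Destinations and Geometry

When all $k_i=1$, we have $\gamma_{\mathrm B}=\gamma_{\mathrm I}=\max_i\rho_i$. Destinations and distances are then irrelevant, and $m$ linear inequalities describe the throughput. All three properties can fail with slow merges.

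**Proposition 2.** *Consider a straight road with split ratios and $m=3$.*

*(i) If $(p_1,p_2)=(1,\frac12)$ and $k_2=k_3=2$, then*
$$\gamma_{\mathrm B}(1,1,1)=\tfrac52,\qquad \gamma_{\mathrm I}(1,1,1)=\tfrac94.$$
*Hence no blind policy maximizes throughput among all safe policies.*

*(ii) If $(p_1,p_2)=(\frac12,1)$, $k_2=1$ and $k_3=2$, then $\{\gamma_{\mathrm I}\le1\}$ is not a polytope. Moreover, $\gamma_{\mathrm B}$ depends on the distance from off-ramp 1 to on-ramp 2.*

*Proof.* See Appendix B.5.

Sorting vehicles by destination to raise highway throughput has been studied before (Hall and Chin, 2005). The gain in (i) requires no reordering of any queue. Part (ii) shows that the ordering of the $k_i$ in Theorem 3(ii) cannot be dropped.

### 4.5 Discussion of General Networks

The proofs of Theorem 1 and Proposition 1 use only three properties of the road:

1. Each vehicle independently draws one of finitely many routes, with a law depending on its on-ramp. The route determines its motion after release.
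2. Safety is a condition on pairs of vehicles. It depends only on their routes and on the difference of their release times.
3. The constant $D$ exists.

Both results therefore hold on networks with merge junctions, diverge junctions and cycles, with "route" in place of "destination". This removes both hypotheses from the optimality result of Pooladsanj et al. (2023).

For class $\mathrm I$, release times need not be integers either. In that case, round durations up, replace minima by infima, and use a schedule within one step of the infimum. The proof of Theorem 1 is otherwise unchanged.

## 5. Numerical Comparisons

In this section all on-ramps have the same arrival rate, also written $\lambda$.

**Example 1 (ring).** Take the three-ramp ring of Pooladsanj et al. (2022), with $(k_1,k_2,k_3)=(1,2,1)$ and

$$
R=\begin{pmatrix}0.2&0.7&0.1\\0&0.8&0.2\\0.5&0&0.5\end{pmatrix}.
$$

The loads are $1.5\lambda$, $1.8\lambda$ and $1.3\lambda$, so (1) reads $2.6\lambda<1$. (Their simulation section quotes the threshold $0.5$, which does not follow from (1).) Here $\sigma_{12}=0.32\lambda$ and $\sigma_{32}=0$, so (3) reads $2.28\lambda<1$.

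**Example 2 (long road).** Take a straight road with $k_i=2$ for $i\ge2$ and all split ratios equal to $p<1$. As $m\to\infty$, the maximum load tends to $\rho=\lambda/(1-p)$, and

$$
\max_i\rho_i^{(2)}\to\lambda\sum_{h\ge0}(2p^h-p^{2h})=\rho\,\frac{1+2p}{1+p}.
$$

For long trips, that is, as $p\to1$, the largest flow that blind policies can sustain thus tends to $2/3$ of the mainline capacity. There is then one hole for every two vehicles, the same count as in the fifty-percent rule for storage allocation (Knuth, 1997, Section 2.5).

| Threshold | Guaranteed by (1) | This paper | Earlier outer-estimate |
|---|---|---|---|
| $\lambda$ in Example 1 | $5/13\approx0.385$ | at least $25/57\approx0.439$ | $5/9$ |
| $\lambda$ in Proposition 2(i) | $1/3$ | exactly $2/5$ (blind), $4/9$ (informed) | $1/2$ |
| $\rho$ in Example 2 | $1/(1+p)$ | exactly $(1+p)/(1+2p)$ (blind) | $1$ |

## 6. Conclusion and Future Work

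We determined the maximum throughput of safe RM at arbitrary merging speeds, with and without declared destinations, and attained it without prior knowledge of the demand. On straight roads with split ratios and $\tau_i=3\tau$, the blind optimum has a closed form and is attained by the Renewal policy.

Some questions remain. The linear program (2) can be exponentially large in the length of the road, and we have no efficient method for computing optimal plans. We have not treated the boundary $\gamma_c=1$ or optimized travel times. Policies under which mainline vehicles slow down to open gaps lie outside the safety model used here.

## Appendix A. Performance Analysis Tools

We use two facts repeatedly.

First, deleting vehicles preserves safety. A plan may therefore simulate *fictitious* vehicles with random destinations and omit their releases.

Second, under a deterministic blind plan, the lists of destinations compatible with an observed history form a product set. Given the history, the destinations are thus independent, and each has its original law conditioned on that vehicle's own trip so far. We write $\mathcal F_t$ for the history on which the releases at time $t$ are based.

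**Lemma 1.** *For either class, $\gamma=\gamma_c$ exists and is nondecreasing, convex, positively homogeneous and $D$-Lipschitz. Moreover, $H_c(q)=\gamma(q)+o(|q|)$ as $|q|\to\infty$.*

*Proof.* Write $H=H_c$. Adding fictitious vehicles shows that $H$ is nondecreasing. Running two plans in succession shows that $H$ is subadditive. Since $H(q)\le D|q|$, it follows that $|H(q)-H(q')|\le D|q-q'|$.

For $x\ge0$, the function $s\mapsto H(\lceil sx\rceil)$ is nondecreasing and subadditive. By Fekete's lemma, $f_s(x)=H(\lceil sx\rceil)/s$ converges as $s\to\infty$. The limit is homogeneous, nondecreasing and subadditive, hence convex.

Finally, $|f_s(x)-f_s(x')|\le D|x-x'|+Dm/s$. This gives the Lipschitz bound and uniform convergence on $\{x\ge0:|x|=1\}$. Take $s=|q|$ and $x=q/|q|$. ∎

Below, $o_P(n)$ denotes a random variable whose ratio to $n$ tends to zero in probability. The convergence is uniform over quotas with $|q|=n$ and over the history of earlier cycles.

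**Lemma 2.** *Consider a policy that works in cycles, starts its first cycle after a bounded time, and ignores the vehicles arriving during a cycle until the next one. Suppose that the length $L$ of a cycle with quota $q$ satisfies*

$$
1\le L\le C(1+|q|),\qquad L\le\Gamma(q)+o_P(|q|),
$$

*where $C$ is a constant and $\Gamma$ is continuous and positively homogeneous. If $\Gamma(\lambda)<1$, then $\sup_t\mathbb E|Q(t)|<\infty$ for every initial condition.*

*Proof.* Let $L_r$ be the length of cycle $r$. Let $\mathcal G_r$ contain the start times and lengths of cycles $1,\dots,r$ and all information on their vehicles.

Given $\mathcal G_r$, the next quota has independent $\mathrm{Bin}(L_r,\lambda_i)$ entries. Hence $L_{r+1}\le C_1L_r$, where $C_1=C(1+m)$. Fix a positive $\beta_0\in(\Gamma(\lambda),1)$. By the law of large numbers, $\mathbb P(L_{r+1}>\beta_0L_r\mid\mathcal G_r)$ tends to zero uniformly as $L_r\to\infty$. So there are $\beta<1$ and $\ell$ such that

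$$
\mathbb E[L_{r+1}^3\mid\mathcal G_r]\le\beta^3L_r^3\qquad\text{whenever }L_r>\ell.
$$

Enlarge $\ell$ so that $L_1\le\ell$ surely. Call a cycle *short* if its length is at most $\ell$.

If cycle $r$ is short, the time from its start to the start of the next short cycle is

$$
Z=L_r+\sum_{h\ge1}L_{r+h}\,\mathbf 1\{L_{r+1},\dots,L_{r+h}>\ell\}.
$$

The $h$-th summand has conditional third moment at most $(C_1\ell\beta^{h-1})^3$. By Minkowski's inequality, $\mathbb E[Z^3\mid\mathcal G_r]\le C_2$ for a constant $C_2$.

A cycle of length $L$ has a quota of at most $mL$ vehicles and receives at most $mL$ arrivals. Thus $|Q|\le2mZ$ throughout these $Z$ steps. Decompose according to the start time $s\le t$ of the latest short cycle, and use $Z\mathbf 1\{Z>t-s\}\le Z^3/(t-s+1)^2$. For all $t$ beyond the bounded initial wait, this gives

$$
\mathbb E|Q(t)|\le\sum_{s=0}^t\frac{2mC_2}{(t-s+1)^2}\le4mC_2. \qquad ∎
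$$

## Appendix B. Proofs of the Main Results

### B.1 Proof of Theorem 1

**Part (ii).** Let $q=\lceil n\lambda\rceil$. We turn the given policy into a plan for $q$ of the same class. Simulate the arrival times. Identify the first $q_i$ arrivals at on-ramp $i$ with the real vehicles, and make all later ones fictitious. Follow the policy before time $n$, wait $D$ steps, and release the remaining real vehicles serially.

If $A_i(n)$ counts the simulated arrivals at on-ramp $i$ by time $n$, at most $|Q(n)|+\sum_i(q_i-A_i(n))^+$ real vehicles remain. Hence

$$
H_c(q)\le n+D+D\,\mathbb E|Q(n)|+O(\sqrt n).
$$

Dividing by $n$ and letting $n\to\infty$ gives $\gamma_c(\lambda)\le1$.

**Part (i).** Put $n=|q|$. Both versions have $L\le\max\{1,Dn\}$. By Lemma 2, it suffices to prove

$$
L\le\gamma_c(q)+o_P(n). \tag{4}
$$

*Proof of (4) for the informed version.* Let $M=\lceil\sqrt n\rceil$ and $z=\lceil q/M\rceil$. Pad the quota with fictitious vehicles to size $Mz$, and split it into $M$ consecutive batches of size $z$. The shortest schedule for $q$ is no longer than the concatenation of the shortest schedules for these batches.

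The $M$ durations are independent, have mean $H_{\mathrm I}(z)$, and are at most $D|z|=O(\sqrt n)$. Since $|z|\to\infty$ and $|Mz-q|\le mM$, Lemma 1 shows that their sum has mean $\gamma_{\mathrm I}(q)+o(n)$. Its variance is $O(n^{3/2})$. Chebyshev's inequality gives (4).

*Proof of (4) for the blind version.* Step 1 takes $O(\sqrt n)$ time steps and leaves a quota $q'\le q$. Only the rows of $\hat R$ with $q'_i>0$ matter, and each is based on $\lceil\sqrt n\rceil$ samples. These rows converge in probability to those of $R$, and they have the same supports with probability tending to one. Condition on step 1 and assume that the supports agree. Then $R$ and $\hat R$ allow the same histories.

Let $\eta$ be the largest total variation distance between the laws, under $R$ and $\hat R$, of the next step's observations given a possible history. At most $mD$ vehicles are on the road. They move independently, according to finitely many conditional probabilities, each of which is continuous in the routing matrix on the given support. Hence $\eta\to0$ in probability, and we may assume $D\eta<1/2$.

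Let $(R',R'')$ be either $(R,\hat R)$ or $(\hat R,R)$. Write $H^{R'}$ for $H_{\mathrm B}$ under $R'$, and take a plan for $q'$ that is optimal under $R'$. For $t\le T$, let $q(t)$ be the part of $q'$ not released before time $t$, and put $V_t=\mathbb E_{R'}[T-t\mid\mathcal F_t]$. Then

$$
H^{R'}(q(t))\le V_t\le H^{R'}(q(t))+D. \tag{5}
$$

This is clear if $q(t)=0$. Otherwise, the lower bound holds because the continuation is itself a plan for $q(t)$ once the vehicles on the road are made fictitious. The upper bound follows from optimality, because one could wait $D$ steps and then use an optimal plan for $q(t)$.

For $t<T$, the vector $q(t+1)$ is determined by $\mathcal F_t$. By (5), $V_{t+1}$ then lies in a known interval of length $D$. Its conditional mean under $R'$ is $V_t-1$, so

$$
\mathbb E_{R''}[V_{t+1}\mid\mathcal F_t]\le V_t-1+D\eta.
$$

Sum over $t<T$ and use $V_T=0$. Under $R''$, we obtain

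$$
(1-D\eta)\,T\le H^{R'}(q')+N_T, \tag{6}
$$

where $N$ is a martingale with $N_0=0$ and increments bounded by $D$. Since $T\le Dn$, we have $\mathbb EN_T=0$ and $\mathbb EN_T^2\le D^3n$.

Taking expectations in (6) with $(R',R'')=(R,\hat R)$ gives $H^{\hat R}(q')\le H^R(q')/(1-D\eta)$. Applying (6) with $(R',R'')=(\hat R,R)$ now shows that step 2 lasts at most

$$
\frac{H^R(q')}{(1-D\eta)^2}+o_P(n)\le\gamma_{\mathrm B}(q)+o_P(n).
$$

This proves (4). ∎

### B.2 Proof of Proposition 1

Let $v(\lambda)$ be the value of the linear program. Take an optimal blind plan for $q$. Let $y(x,u)$ be the expected number of times $0\le t<T$ at which the state is $x$ and the release vector is $u$.

The state is empty at times $0$ and $T$, and the event $\{t<T\}$ belongs to $\mathcal F_t$. Hence $y$ satisfies (2) with $q$ in place of $\lambda$, and $v(q)\le H_{\mathrm B}(q)$. In particular, the program is feasible for the unit vectors and therefore for all $\lambda\ge0$. Its value is homogeneous and piecewise linear, hence continuous. It follows that $v\le\gamma_{\mathrm B}$.

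Conversely, let $y$ satisfy (2). On the support of $y$, consider the Markov chain that moves from $(x,u)$ to $(x',u')$ with probability

$$
P(x'\mid x,u)\,\frac{y(x',u')}{\sum_{u''}y(x',u'')}.
$$

By (2), this chain is well defined and $y$ is invariant. Thus $y=\sum_hw_h\mu_h$, where $w_h\ge0$ and the $\mu_h$ are the stationary laws of the recurrent classes.

Build a blind plan for $\lceil n\lambda\rceil$ as follows. For each $h$ in turn, place fictitious vehicles on the road in a state of class $h$, follow the chain for $\lceil nw_h\rceil$ steps, and wait $D$ steps. Use fictitious vehicles if a queue runs out.

By the ergodic theorem for finite chains, the number of releases offered to on-ramp $i$ differs from $n\lambda_i$ by $o(n)$ in mean. Release the remaining vehicles serially. The expected duration is at most $n\sum_hw_h+o(n)$, so $\gamma_{\mathrm B}\le v$.

Finally, $\{v\le1\}$ is a linear image of the polytope of all $y\ge0$ that satisfy the first condition in (2) and $\sum y\le1$. ∎

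### B.3 Proof of Theorem 2

Consider a cycle that starts at time 0 with quota $q$, and put $n=|q|$. Write $\rho_i(q)$ and $\sigma_{ji}(q)$ for the expressions with $q$ in place of $\lambda$. From time $D$ until the end of the cycle, only vehicles of this quota can block a release.

Let $S_i$ be the set of $s$ such that slot $(i,s)$ carries a through vehicle of this quota. Let $P_i$ be the number of $s$ with both $s-1$ and $s$ in $S_i$.

Each $s\in S_i$ blocks the $k_i$ release times in $[s-b_i,s+a_i]$. If $s-1\in S_i$, at most one of these is not already blocked by $s-1$. Until its quota is used, on-ramp $i$ releases at every unblocked time. Hence

$$
L\le D+1+\max_i\big\{q_i+k_i|S_i|-(k_i-1)P_i\big\}. \tag{7}
$$

In particular, $L\le C(1+n)$. The number $|S_i|$ depends only on the destinations, so $|S_i|=\rho_i(q)-q_i+o_P(n)$. We show below that

$$
P_i\ge\sum_{j\ne i}\sigma_{ji}(q)-o_P(n). \tag{8}
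$$

The theorem then follows from (7) and Lemma 2, with $\Gamma$ equal to the maximum of the left-hand sides of (3).

*Proof of (8).* Fix $j\ne i$ with $a_j=0$. Suppose that on-ramp $j$ releases at a time $t>D$ in this cycle. We claim that slot $(j,t-1)$ carries a vehicle of this quota on link $j$, which we call the *leader*.

This is clear if on-ramp $j$ released at time $t-1$. Otherwise it was blocked at that time, so $S_j$ meets $[t-1,t-1+b_j]$. It is not blocked at time $t$, so $S_j$ misses $[t,t+b_j]$. Therefore $t-1\in S_j$, which proves the claim.

Let $Y_t$ indicate that such a release occurs at time $t$ and that both the released vehicle and its leader go on to link $i$. Each such pair is counted in $P_i$. Different $(j,t)$ give different pairs, because their rear vehicles differ. It is therefore enough to show that $\sum_tY_t\ge\sigma_{ji}(q)-o_P(n)$.

By (G), the leader has not reached off-ramp $j$ at time $t$. If its origin is $l$, then given $\mathcal F_t$ it goes on to link $i$ with probability $\theta_l=\tilde R_{lji}/\tilde R_{lj}$. Note that $\theta_j=\tilde R_{ji}$, and that origins with $\tilde R_{lj}=0$ do not occur. The released vehicle independently goes on to link $i$ with probability $\tilde R_{ji}$.

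Let $n_l$ be the number of leaders with origin $l$. Then $\sum_ln_l\ge q_j-D-1$. A vehicle is a leader at on-ramp $j$ at most once, so $n_l\le q_l\tilde R_{lj}+o_P(n)$ for $l\ne j$. Consequently,

$$
\begin{aligned}
\sum_t\mathbb E[Y_t\mid\mathcal F_t]
&=\tilde R_{ji}\sum_ln_l\theta_l\\
&\ge\tilde R_{ji}\Big((q_j-D-1)\tilde R_{ji}-\sum_{l\ne j}n_l(\tilde R_{ji}-\theta_l)^+\Big)\\
&\ge\tilde R_{ji}\Big(q_j\tilde R_{ji}-\sum_{l\ne j}q_l(\tilde R_{lj}\tilde R_{ji}-\tilde R_{lji})^+\Big)-o_P(n).
\end{aligned}
$$

The left-hand side is nonnegative, so it is at least $\sigma_{ji}(q)-o_P(n)$.

Finally, $Y_t$ is $\mathcal F_{t+D}$-measurable. The bounded variables $Y_t-\mathbb E[Y_t\mid\mathcal F_t]$ are therefore uncorrelated at lags of $D$ or more. They vanish for $t>C(1+n)$, so their sum has variance $O(n)$ and is $o_P(n)$. This proves (8). ∎

### B.4 Proof of Theorem 3

Fix $\kappa\ge1$. A *window* is a set of $\kappa$ consecutive integers. For finite $S\subset\mathbb Z$ and $\alpha\in[0,1]$, define

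$$
\Phi_\alpha(S)=\sum_{W}\big(1-\alpha^{|W\cap S|}\big),
$$

where the sum is over all windows. This is the expected number of windows that meet $S$ after each point is deleted independently with probability $\alpha$. The next lemma shows that safe merges increase it by at least a fixed amount per vehicle.

**Lemma 3.** *Let $a,b\ge0$ be integers with $a+b\ge\kappa-1$. Let $S,X\subset\mathbb Z$ be finite, and suppose that $[x-a,x+b]\cap S=\emptyset$ for every $x\in X$. Then*

$$
\Phi_\alpha(S\cup X)\ge\Phi_\alpha(S)+(1-\alpha^\kappa)|X|.
$$

*Proof.* The parts of $X$ in different gaps of $S$ can be added one after another, since this preserves the hypothesis. So assume that $X\ne\emptyset$ and that the integer interval $I=[\min X-a,\max X+b]$ misses $S$. Note that $|I\setminus X|\ge\kappa-1$.

For $0\le r\le\kappa$, put $\psi(r)=\alpha^{\kappa-r}-\alpha^\kappa$, and let $e(Y)=\sum_W\psi(|W\cap Y|)$. Since $|W\cap S|\le\kappa-|W\cap I|$,

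$$
\Phi_\alpha(S\cup X)-\Phi_\alpha(S)=\sum_W\alpha^{|W\cap S|}\big(1-\alpha^{|W\cap X|}\big)\ge e(I)-e(I\setminus X).
$$

The increments $\Delta(r)=\psi(r+1)-\psi(r)=(1-\alpha)\alpha^{\kappa-r-1}$ are nondecreasing in $r$. Build a finite set $Y$ by adding its points in increasing order. The $h$-th point $y$ increases $e$ by

$$
\sum_{u=0}^{\kappa-1}\Delta\big(|Y\cap[y-u,y-1]|\big)\ \le\ c_h:=\sum_{u=0}^{\kappa-1}\Delta\big(\min\{u,h-1\}\big),
$$

with equality when $Y$ is an interval. For $h\ge\kappa$, the last sum telescopes to $1-\alpha^\kappa$. Hence

$$
e(I)-e(I\setminus X)\ge\sum_{h=|I\setminus X|+1}^{|I|}c_h=(1-\alpha^\kappa)|X|. \qquad ∎
$$

**Part (i).** Fix $i$, take $\kappa=\kappa_i$, and put $\alpha_j=1-\tilde R_{ji}$ for $j\le i$. Then $\alpha_i=0$, and $\alpha_j=1-p_j+p_j\alpha_{j+1}$ for $j<i$.

Consider an optimal blind plan for $q$. Give slot $(1,s)$ the label $s$ along the whole road. In these labels, let $S_j$ be the set of slots carrying through vehicles at on-ramp $j$. Let $X_j$ be the set filled by that on-ramp, and put $O_j=S_j\cup X_j$. By (S) and Lemma 3,

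$$
\Phi_{\alpha_j}(O_j)\ge\Phi_{\alpha_j}(S_j)+(1-\alpha_j^\kappa)\,q_j,\qquad j\le i. \tag{9}
$$

For $j=1$, the lemma applies with any $a$ and $b$, because $S_1=\emptyset$.

Now fix $j<i$ and a window $W$, and let $(j,t)$ be its last slot. The set $W\cap O_j$ is determined by $\mathcal F_t$. By (G), none of its vehicles has reached off-ramp $j$ at time $t$. Given $\mathcal F_t$, they therefore continue independently with probability $p_j$. Thus

$$
\mathbb E\big[\alpha_{j+1}^{|W\cap S_{j+1}|}\,\big|\,\mathcal F_t\big]=\alpha_j^{|W\cap O_j|}.
$$

Summing over windows gives $\mathbb E\Phi_{\alpha_{j+1}}(S_{j+1})=\mathbb E\Phi_{\alpha_j}(O_j)$. Together with (9), this yields

$$
\mathbb E\Phi_0(O_i)\ge\sum_{j\le i}q_j\big[1-(1-\tilde R_{ji})^\kappa\big].
$$

The quantity $\Phi_0(O_i)$ counts the windows that meet $O_i$. All slots used by the plan lie in an interval of length $T+O(1)$, so $\Phi_0(O_i)\le T+O(1)$. Take $q=\lceil n\lambda\rceil$, divide by $n$, and let $n\to\infty$.

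**Part (ii).** Every $a_j$ is zero, and $\tilde R_{lji}=\tilde R_{lj}\tilde R_{ji}$ for $j\ne i$. Hence $\sigma_{ji}=\lambda_j\tilde R_{ji}^2$. For $k_i\in\{1,2\}$, the left-hand side of (3) then equals $\rho_i^{(k_i)}$.

By Theorem 2, the Renewal policy keeps the freeway under-saturated whenever $\max_i\rho_i^{(k_i)}<1$. Theorem 1(ii) and homogeneity give $\gamma_{\mathrm B}\le\max_i\rho_i^{(k_i)}$. Since $\kappa_i=k_i$, part (i) gives the reverse inequality.

**Part (iii).** The lower bound is part (i), since $\rho_1^{(k)}=\lambda_1$ for every $k$.

For the upper bound, let $q=\lceil n\lambda\rceil$. Divide the slots with nonnegative labels into *blocks* of $k$ slots, separated by $k-1$ slots that are never used. Divide each queue into *groups* of $k$ consecutive vehicles, the last group possibly smaller. Each on-ramp puts its next group into every block that reaches it empty.

This plan is safe because $a_i,b_i\le k-1$. It is blind because, by (G), an on-ramp sees the whole block before it must fill the first slot.

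On-ramp $i$ skips a block only if that block holds an upstream group with a member that uses link $i$. A full group from on-ramp $j$ has such a member with probability $1-(1-\tilde R_{ji})^k$, independently of the other groups. So on-ramp $i$ finishes within $(n/k)\rho_i^{(k)}$ blocks, up to an error that is $o(n)$ in mean. Each block accounts for $2k-1$ steps, which gives the upper bound. ∎

### B.5 Proof of Proposition 2

Call a vehicle from on-ramp 1 or 2 *long* if it uses link 3, and *short* otherwise. A *platoon* is a maximal run of consecutive slots in $S_3$. Since $b_3=1$, the slot directly ahead of a platoon cannot be used by on-ramp 3. Every plan therefore satisfies

$$
T\ge|S_3|+q_3+\#\{\text{platoons}\}-O(1). \tag{10}
$$

All the counts below hold up to errors that are $o(n)$ in mean, by the law of large numbers. In each plan we construct, leftover vehicles are released serially.

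**Part (i).** Theorem 3(ii) gives $\gamma_{\mathrm B}(1,1,1)=\max\{1,\,2,\,1+\frac34+\frac34\}=\frac52$.

Let $q=(n,n,n)$. There are $n$ long and $n$ short vehicles. Each of queues 1 and 2 contains $n/4$ maximal runs of long vehicles. The slot of a short vehicle is empty when it reaches on-ramp 3, so different long runs of queue 2 lie in different platoons. By (10), $\gamma_{\mathrm I}(1,1,1)\ge\frac94$.

For the converse, cut queues 1 and 2 into pieces, each consisting of a maximal long run followed by a maximal short run. Allow empty runs at the ends, so that both queues have the same number of pieces. For each pair of corresponding pieces, fill consecutive slots in the order

$$
\text{long run of 1},\quad\text{long run of 2},\quad\text{short run of 2},\quad\text{one empty slot},\quad\text{short run of 1}.
$$

This respects the order of both queues, and the empty slot ensures (S) at on-ramp 2. The last three parts form a gap when they reach on-ramp 3, which fills all of this gap except its last slot. On-ramp 3 thus receives one slot per short vehicle, or $n$ slots in total. The schedule has length $2n+n/4$, so $\gamma_{\mathrm I}(1,1,1)\le\frac94$.

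**Part (ii).** Now all vehicles of on-ramp 2 are long. Let $q=\lceil n\lambda\rceil$ with $\lambda_1=1$. For each $g\ge1$, queue 1 contains $nw_g$ maximal runs of exactly $g$ short vehicles, where $w_g=2^{-g-2}$. Note that $\sum_ggw_g=\frac12$.

Call such a run *closed* if the long vehicles of queue 1 on its two sides belong to the same platoon. Closing a run of length $g$ takes at least $g$ vehicles from on-ramp 2. For any integer $r\ge1$, the number of runs that are not closed is therefore at least

$$
\sum_{\text{all runs}}\min\{1,g/r\}-\sum_{\text{closed runs}}g/r\ \ge\ \sum_{\text{all runs}}\min\{1,g/r\}-\frac{q_2}{r}.
$$

Each run that is not closed separates two platoons. Hence (10) gives

$$
\gamma_{\mathrm I}(1,\lambda_2,\lambda_3)\ge\frac12+\Big(1-\frac1r\Big)\lambda_2+\lambda_3+\sum_{g\ge1}w_g\min\{1,g/r\}. \tag{11}
$$

For $r\ge0$, consider the following plan. On-ramp 1 releases at every step. On-ramp 2 fills exactly the gaps of length at most $r$. On-ramp 3 fills each remaining gap except for its last slot. This plan shows that $\gamma_{\mathrm I}(v_r)\le1$, where

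$$
v_r=\Big(1,\ \sum_{g\le r}gw_g,\ \sum_{g>r}(g-1)w_g\Big).
$$

For $r\ge1$, the right-hand side of (11) equals $\frac12+\sum_ggw_g=1$ at both $v_{r-1}$ and $v_r$. Since $\gamma_{\mathrm I}(\lambda)\ge\lambda_1$, the section $\lambda_1=1$ is a face of $\{\gamma_{\mathrm I}\le1\}$. The segment from $v_{r-1}$ to $v_r$ lies on the boundary of this face and has slope $-(1-1/r)$. These slopes are distinct, so every $v_r$ with $r\ge1$ is an extreme point. Thus $\{\gamma_{\mathrm I}\le1\}$ is not a polytope.

For any fixed geometry, $\{\gamma_{\mathrm B}\le1\}$ is a polytope contained in $\{\gamma_{\mathrm I}\le1\}$, by Proposition 1. Any $v_r$ with $r\ge1$ that it contains must be one of its vertices, so it omits some $v_r$.

However, the plan for $v_r$ is blind if, at every time $t$, the slots $(2,s)$ with $s\le t+r$ have already passed off-ramp 1. This holds once off-ramp 1 is far enough upstream of on-ramp 2. Hence $\gamma_{\mathrm B}$ changes with that distance. ∎
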